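# A short proof and the sharp bound for additive fault-tolerant spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilò, Grandoni, Gualà, Leucci and Proietti proved that the union of a $\beta$-additive spanner and an $\alpha$-multiplicative $f$-edge-fault-tolerant spanner has additive error at most $2f(\beta+\alpha-1)+\beta$ under $f$ edge faults, and at most $2\beta+\alpha-1$ under one fault. We prove both bounds at once with a greedy walk and the pigeonhole principle. Replacing the pigeonhole step by an inner-product argument gives the sharp bound $(f+1)\beta+f(\alpha-1)$. The observation behind the pigeonhole step also gives a short proof of their theorem on clustered spanners. It improves their single-fault errors $10$ and $14$ to $8$ and $12$, with the same size bounds.

## 1. Known and new results

Graphs are finite, simple, undirected and unweighted. The input graph $G$ has $n$ vertices. We assume it is connected, since components can be treated separately. All subgraphs are spanning. We write $d_K$ for distance in a graph $K$, $|P|$ for the length of a path $P$, and $P[u,v]$ for its subpath from $u$ to $v$.

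A subgraph $A$ is a *$\beta$-additive spanner* if $d_A\le d_G+\beta$. A subgraph $H$ is a *$\beta$-additive $f$-EFT spanner* (edge-fault-tolerant) if
$$d_{H-F}\le d_{G-F}+\beta$$
for every set $F$ of at most $f$ edges. It is an *$\alpha$-multiplicative $f$-EFT spanner* if instead $d_{H-F}\le\alpha\, d_{G-F}$. Throughout, $f\ge1$, $\alpha\ge1$ and $\beta\ge0$.

Our main subject is the following theorem.

**Theorem 1** (Bilò et al. [2, Theorem 1]). *Let $A$ be a $\beta$-additive spanner of $G$, and let $M$ be an $\alpha$-multiplicative $f$-EFT spanner of $G$. Then $H=A\cup M$ is a $(2f(\beta+\alpha-1)+\beta)$-additive $f$-EFT spanner. For $f=1$, its additive error is at most $2\beta+\alpha-1$.*

### Previous work

The construction $A\cup M$ is due to Braunschvig, Chechik and Peleg [6], who obtained error $2f(2\beta+\alpha-1)+\beta$. They classify *pairs* of vertices by the first failed edge on a shortest path between them.

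The proof of Theorem 1 in [2] uses this classification to cut a path into blocks, each with five marked vertices. It imports a bypass lemma from [6], proves three more shortcut lemmas, and counts "good" and "bad" shortcuts. The case $f=1$ has a separate proof. I know of no later proof that is simpler or gives a better bound.

For one fault, [2] also gives the explicit spanners in the following table. The last two come from a theorem on clustered spanners [2, Theorem 3].

| Edges | Error in [2] | Error here |
|---|---|---|
| $O(n^{5/3})$ | 2 | 2 |
| $O(n^{3/2})$ | 4 | 4 |
| $\widetilde O(n^{7/5})$ | 10 | **8** |
| $O(n^{4/3})$ | 14 | **12** |

The second row was later rederived from fault-tolerant subset preservers [3, 4]. Bodwin, Grandoni, Parter and Vassilevska Williams [3] showed that spanners with $O_f(n^{2-\varepsilon})$ edges need error $\Omega(\varepsilon f)$ under $f$ faults.

### What is new

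1. Section 2 gives a complete proof of Theorem 1 that uses no outside result. It classifies *single vertices* by their nearest endpoint of a failed edge. This removes the block decomposition, all four shortcut lemmas, the good/bad count and the separate case $f=1$.
2. Section 3 improves the error to $(f+1)\beta+f(\alpha-1)$ and gives a matching example. This is not needed for Theorem 1.
3. Section 4 gives a short proof of a stronger form of [2, Theorem 3]. The last three rows of the table then follow from ordinary, fault-free spanners.

For completeness, Section 5 recalls the already short argument of [2] for the first row. I claim nothing new there.

The greedy walk below follows the idea in [6] of jumping as far along a path as possible. Its outcome resembles the weighted restoration lemma of Afek et al. [1] (see also [5]), which splits a replacement path into $f+1$ shortest paths and $f$ edges. That lemma does not say whether the *spanner's* substitutes for these paths survive, which is the issue here. For one fault, splitting the vertices into two sides is familiar from replacement-path algorithms [9], and [2, Lemma 3] is a related statement.

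## 2. Proof of Theorem 1

Fix a set $F$ of at most $f$ edges and a shortest $s$–$t$ path $P$ in $G-F$. If there is no such path, or if $F$ is empty, the claim is immediate.

Say that two vertices **conflict** if some shortest path between them in $A$ uses an edge of $F$. No vertex conflicts with itself. Let $T$ be the set of endpoints of the edges in $F$, so $|T|\le2f$.

**Observation.** *If $u$ and $v$ have a common nearest vertex $x\in T$ with respect to $d_A$, then they do not conflict.*

Indeed, a $u$–$v$ path in $A$ through an edge of $F$ has length at least
$$d_A(u,x)+1+d_A(x,v)>d_A(u,v).$$

Now walk along $P$, starting at $u_1=s$. Given $u_i$, let $v_i$ be the last vertex of $P[u_i,t]$ that does not conflict with $u_i$. If $v_i=t$, stop and put $k=i$. Otherwise let $u_{i+1}$ be the vertex after $v_i$.

A shortest $u_i$–$v_i$ path in $A$ avoids $F$ and has length at most $|P[u_i,v_i]|+\beta$. Each edge $v_iu_{i+1}$ lies in $G-F$, so $M-F$ joins its ends by a path of length at most $\alpha$. Concatenating these paths gives
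$$d_{H-F}(s,t)\le |P|+k\beta+(k-1)(\alpha-1).\tag{1}$$

Each $u_i$ conflicts with every vertex after $v_i$, so $u_1,\dots,u_k$ conflict pairwise. By the Observation, their nearest vertices in $T$ are distinct. Hence $k\le2f$, and the error is at most
$$2f\beta+(2f-1)(\alpha-1).$$
This is at most $2f(\beta+\alpha-1)+\beta$, and it equals $2\beta+\alpha-1$ when $f=1$. ∎

## 3. The sharp bound

**Theorem 2.** *In Theorem 1, the additive error is at most $(f+1)\beta+f(\alpha-1)$. For every $f\ge1$, every integer $\alpha\ge2$ and every even $\beta\ge2$, some $G$, $A$ and $M$ attain this bound.*

**Proof of the upper bound.** Put $m=|F|\ge1$. By (1), it suffices to show that if $u_1,\dots,u_k$ conflict pairwise, then $k\le m+1$.

Write $d=d_A$ and $\varepsilon=1/(3m)$. Orient the edges of $F$ arbitrarily, and assign to each vertex $u$ the vector
$$\phi(u)=\bigl(\varepsilon^{d(u,x)}-\varepsilon^{d(u,y)}\bigr)_{xy\in F}\in\mathbb R^m.$$
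Then
$$\langle\phi(u),\phi(v)\rangle=\sum_{xy\in F}\Bigl(\varepsilon^{d(u,x)+d(x,v)}+\varepsilon^{d(u,y)+d(y,v)}-\varepsilon^{d(u,x)+d(y,v)}-\varepsilon^{d(u,y)+d(x,v)}\Bigr).$$
By the triangle inequality, each of the $2m$ positive terms is at most $\varepsilon^{d(u,v)}$. If $u$ and $v$ conflict, one of the negative terms is $-\varepsilon^{d(u,v)-1}=-3m\,\varepsilon^{d(u,v)}$. So conflicting vertices have negative inner product.

It is classical that $\mathbb R^m$ contains at most $m+1$ vectors with pairwise negative inner products. Here is the usual proof. If $k\ge m+2$, there are reals $a_i$, not all zero, with $\sum a_i=0$ and $\sum a_i\phi(u_i)=0$. Both signs occur among the $a_i$. Put
$$w=\sum_{a_i>0}a_i\phi(u_i)=\sum_{a_j<0}|a_j|\,\phi(u_j).$$
Taking the inner product of these two expressions gives $\langle w,w\rangle<0$, a contradiction. ∎

**The matching example.** Let $\ell=(f+1)\beta+f$. Build $G$ from two disjoint paths $p_0\cdots p_\ell$ and $q_0\cdots q_\ell$ by adding the following paths, all with new internal vertices:

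- a *rung* of length $\beta/2$ from $p_i$ to $q_i$, for each $i$;
- $f+1$ *detours* of length $\alpha$ from $p_i$ to $p_{i+1}$, for each $i<\ell$.

Let $A=M=H$ be $G$ with all the edges $p_ip_{i+1}$ removed. The detours make $H$ an $\alpha$-multiplicative $f$-EFT spanner. It is also a $\beta$-additive spanner. To see this, take a path of $G$ whose first and last $p$-vertices are $p_i$ and $p_j$. The part between them has length at least $|i-j|$, and can be replaced by two rungs and $|i-j|$ edges of the $q$-path.

Let $F$ consist of the $f$ edges that cut the $q$-path into $f+1$ pieces of length $\beta$. A $p_0$–$p_\ell$ path in $H-F$ must cross each of the $f$ gaps by a detour, at cost $\alpha$. It must also travel from the first to the last $p$-vertex alongside each piece. This costs $\alpha\beta\ge2\beta$ using only detours, and otherwise takes at least two rungs and $\beta$ further edges, again at least $2\beta$. Thus
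$$d_{H-F}(p_0,p_\ell)\ge f\alpha+2(f+1)\beta=\ell+(f+1)\beta+f(\alpha-1),$$
whereas $d_{G-F}(p_0,p_\ell)=\ell$. ∎

For example, the standard parameters for $O(fn^{4/3})$ edges are $\beta=6$ and $\alpha=5$ (see [2]). The general error bound falls from $20f+6$ to $10f+6$.

## 4. One fault and clustered spanners

### 4.1 The general theorem

A *clustering* is a family of disjoint vertex sets, called clusters, each containing a designated centre. If $v$ lies in a cluster, we call $v$ *clustered* and write $c(v)$ for its centre.

Call a $\beta$-additive spanner $A$ *centred* for this clustering if it contains every edge with an unclustered endpoint, contains the edge $vc(v)$ for every clustered $v\ne c(v)$, and satisfies
$$d_A(u,c(v))\le d_G(u,v)+\beta-1\qquad\text{for all }u\text{ and all clustered }v.\tag{2}$$

Every "clustering-based" spanner of [2] is centred. In place of (2), that definition requires a $u$–$v$ path in $A$ that does one of the following:

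- has length at most $d_G(u,v)+\beta-2$;
- has length $d_G(u,v)+\beta-1$, where $v=c(v)$;
- has length at most $d_G(u,v)+\beta$ and ends with the edge $c(v)v$.

Each alternative gives (2), by respectively appending $vc(v)$, keeping the path, or deleting its last edge.

Define two sets of edges of $G$.

- The set $B$ contains two edges between each pair of distinct clusters, vertex-disjoint if possible. If there are fewer than two such edges, it contains all of them. This set is taken from [2].
- The set $R$ contains, for each clustered $v\ne c(v)$, one edge $vw$ with $w\ne c(v)$ and $d_A(w,c(v))\le d_A(w,v)$, if one exists.

With $r$ clusters, $|B|\le r^2$ and $|R|\le n$. Both sets can be computed in polynomial time.

**Theorem 3.** *Let $A$ be a centred $\beta$-additive spanner.*

*(a) If $M$ is an $\alpha$-multiplicative 1-EFT spanner, then $H=A\cup B\cup M$ is a $(2\beta+\max\{0,\alpha-3\})$-additive 1-EFT spanner.*

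*(b) The graph $H=A\cup B\cup R$ is a $2\beta$-additive 1-EFT spanner.*

Part (a) implies [2, Theorem 3], which gives error $2\beta+\max\{2,\alpha-3\}$ for a supergraph of $A\cup B\cup M$.

**Proof.** Let $e$ be the failed edge, let $P$ be a shortest $s$–$t$ path in $G-e$, and write $D=d_{H-e}$. If $s$ and $t$ do not conflict, the error is at most $\beta$. So assume that a shortest $s$–$t$ path in $A$ crosses $e=xy$ from $x$ to $y$. Put
$$X=\{w:d_A(w,x)\le d_A(w,y)\},\qquad Y=\{w:d_A(w,y)\le d_A(w,x)\}.$$
By the Observation, $D\le d_A$ for pairs within $X$ and for pairs within $Y$.

These sets cover all vertices, with $s\in X\setminus Y$ and $t\in Y\setminus X$. So $P$ steps from some $u\in X$ to some $v\in Y$. Put $a=|P[s,u]|$ and $b=|P[v,t]|$. Then
$$|P|=a+1+b,\qquad D(s,u)\le a+\beta,\qquad D(v,t)\le b+\beta.$$
If $uv\in H$, the error is at most $2\beta$. So assume $uv\notin H$. In particular, $u$ and $v$ are clustered.

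*Case 1: $e$ is neither $uc(u)$ nor $vc(v)$.* If $c(u)\in Y$, go from $s$ to $u$ to $c(u)$ to $t$. By (2),
$$D(s,t)\le(a+\beta)+1+\bigl((b+1)+\beta-1\bigr)=|P|+2\beta.$$
The case $c(v)\in X$ is symmetric.

Otherwise $c(u)\in X\setminus Y$ and $c(v)\in Y\setminus X$, so the two clusters differ. Since $uv\notin B$, the set $B$ has two edges between them. Each extends, by edges to the centres, to a $c(u)$–$c(v)$ path in $H$ of length at most 3.

If the two edges are vertex-disjoint, these paths are edge-disjoint. If they share an endpoint $w$, then $uv$ meets both of them, by the choice of $B$. The edges between two clusters contain no triangle, so $w\in\{u,v\}$. The paths can then share only the edge $wc(w)$, which is not $e$. Either way one path survives, and (2) gives
$$D(s,t)\le(a+\beta-1)+3+(b+\beta-1)=|P|+2\beta.$$

*Case 2: $e=uc(u)$.* (The case $e=vc(v)$ is symmetric.) Since $u\in X$, we have $u=x$ and $c(u)=y$. By the orientation of $e$ and by (2),
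$$D(s,u)\le d_A(s,x)=d_A(s,y)-1\le a+\beta-2.$$

For (a), cross from $u$ to $v$ in $M-e$. This gives
$$D(s,t)\le(a+\beta-2)+\alpha+(b+\beta)=|P|+2\beta+\alpha-3.$$

For (b), the edge $uv$ was a candidate at $u$ in the definition of $R$. So $R$ contains an edge $uw\ne e$ with $w\in Y$. Since $d_G(w,t)\le b+2$,
$$D(s,t)\le(a+\beta-2)+1+(b+2+\beta)=|P|+2\beta.\qquad∎$$

### 4.2 Errors 4, 8 and 12

As in [2], we start from known spanners that have no fault tolerance. For any vertex set $S$, the following can be computed in polynomial time.

- **Sourcewise spanner** (Kavitha and Varma [8]): a subgraph $K$ with $\widetilde O(n^{5/4}|S|^{1/4})$ edges such that $d_K\le d_G+2$ on $S\times V(G)$.
- **Subsetwise spanner** (Cygan, Grandoni and Kavitha [7]; see also Pettie [11], who credits Elkin): a subgraph $K$ with $O(n|S|^{1/2})$ edges such that $d_K\le d_G+2$ on $S\times S$.

**Corollary 4.** *One can compute in polynomial time 1-EFT spanners with additive error $4$ and $O(n^{3/2})$ edges, with error $8$ and $\widetilde O(n^{7/5})$ edges, and with error $12$ and $O(n^{4/3})$ edges.*

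**Proof.** Use the standard greedy clustering with a parameter $\Delta\ge1$. Start with $S=\emptyset$, and call a vertex clustered if it is in $S$ or adjacent to $S$. While some vertex has at least $\Delta$ unclustered neighbours, add it to $S$. At the end $|S|\le n/\Delta$, and fewer than $n\Delta$ edges have an unclustered endpoint.

Put $c(v)=v$ for $v\in S$. For every other clustered $v$, let $c(v)$ be a neighbour in $S$. Let $A_0$ consist of the edges $vc(v)$ and all edges with an unclustered endpoint. It has $O(n\Delta)$ edges.

Any $A\supseteq A_0$ that satisfies (2) is $\beta$-additive, and hence centred. Indeed, a shortest $u$–$w$ path with no clustered vertex lies in $A_0$. If instead its last clustered vertex is $v$, then
$$d_A(u,w)\le d_A(u,c(v))+1+d_G(v,w)\le d_G(u,w)+\beta.$$

Choose $A$ as follows.

| $\beta$ | $\Delta$ | Add to $A_0$ | Edges of $A$ |
|---|---|---|---|
| 2 | $n^{1/2}$ | a breadth-first search tree from each centre | $O(n^{3/2})$ |
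| 4 | $n^{2/5}$ | a sourcewise spanner for $S$ | $\widetilde O(n^{7/5})$ |
| 6 | $n^{1/3}$ | a subsetwise spanner for $S$ | $O(n^{4/3})$ |

In the first two rows, (2) follows from $d_G(u,c(v))\le d_G(u,v)+1$. In the third row, let $w$ be the first clustered vertex on a shortest $u$–$v$ path. Since $d_G(c(w),c(v))\le d_G(w,v)+2$,
$$d_A(u,c(v))\le d_G(u,w)+1+\bigl(d_G(c(w),c(v))+2\bigr)\le d_G(u,v)+5.$$

Now apply Theorem 3(b). It adds at most $n+(n/\Delta)^2$ edges, which is within each size bound. ∎

## 5. The remaining row of the table

This is the reduction of [2, Theorem 2], included only for completeness. It works for $f$ edge faults or $f$ vertex faults.

Start with $S=\emptyset$, and call a vertex *needy* if it has at most $f$ neighbours in $S$. While some vertex outside $S$ has at least $\Delta$ needy neighbours, add it to $S$. Each vertex is counted as such a neighbour at most $f+1$ times, so $|S|\le(f+1)n/\Delta$.

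Keep all edges at needy vertices, and $f+1$ edges to $S$ from every other vertex. These are $O(n\Delta+nf)$ edges. Add a subgraph that has additive error $\gamma$ on $S\times V(G)$ under $f$ faults.

Follow a shortest surviving $s$–$t$ path up to its first non-needy vertex $u$. All edges so far were kept, and if there is no such $u$, the whole path was kept. Step from $u$ along a surviving kept edge to some $c\in S$. From there, the added subgraph reaches $t$ in at most
$$d_{G-F}(c,t)+\gamma\le d_{G-F}(u,t)+1+\gamma$$
steps. The total error is therefore at most $\gamma+2$.

For one edge or vertex fault, Parter and Peleg [10] achieve $\gamma=0$ with $O(n^{3/2}|S|^{1/2})$ edges in polynomial time. Taking $\Delta=n^{2/3}$ gives error 2 with $O(n^{5/3})$ edges.
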